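\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fr}{\mathfrak{S}}
\newcommand{\mb}{\overline{m}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nul}{null}

\begin{document}

\title[Jump labelling for aperiodic graphs]{Jump Labelling and its Failure\\ for Aperiodic Metric and Discrete Graphs}
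\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrated density of states (IDS) of an aperiodic graph has plateaus at spectral gaps, and it jumps at energies of compactly supported eigenfunctions. Gap labelling theorems place the heights of the plateaus in a countable group. We ask whether the sizes of the jumps belong to this group as well.

In dimension one they always do. We prove this for all metric and discrete tiling graphs over uniquely ergodic subshifts.

In dimension two they need not. Over one substitution on four letters, for which all gap labels are rational, we construct comb graphs whose IDS jumps by a rational multiple of $\pi$, or of any number whose digits are computable in sublinear space. It is undecidable whether the IDS of such a comb is continuous. Without self-similarity, every positive real number occurs up to a rational factor, and the gap labels are still rational.
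\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper is about the discontinuities of the integrated density of states (IDS) of Laplacians on aperiodically ordered graphs. The IDS is a monotone function of the energy. It is constant on spectral gaps, and its values there, the \emph{gap labels}, are well understood in low dimensions. They lie in a countable group generated by the frequencies of finite patterns, as one shows either by $K$-theory \cite{Bel,vE,BCL} or, in dimension one, by the method of Johnson \cite{Joh,DF}. Band and Sofer \cite{BS} extended the latter method to metric and discrete decorated graphs.

On a graph the IDS may also jump, and the jumps are caused by compactly supported eigenfunctions \cite{KLS,LV}. If the eigenvalue is an isolated point of the spectrum, the jump is a difference of two gap labels. Otherwise gap labelling says nothing about it. Still, the known values look like labels. The jumps of Sturmian combs, computed in \cite{BS}, all lie in the label group (see \cite{Sof} for the gaps which they close). The density of zero modes reported for the Penrose tiling is $81-50\cdot\frac{1+\sqrt5}{2}$ \cite{KS,ATFK}. Damanik, Embree, Fillman and Mei \cite{DEFM} bound several jumps of Penrose and Ammann--Beenker Laplacians from below by pattern frequencies. They point out that the main obstacle to exact values is to know that all patterns which carry eigenfunctions have been found.

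It is therefore natural to ask for a \emph{jump labelling theorem}: must every jump lie in the label group? This is the analogue for aperiodic order of Atiyah's question on the values of $L^2$-Betti numbers \cite{Ati}; see \cite{Ele} for $L^2$-invariants in this setting. We show that the answer is positive in dimension one and negative in dimension two. The two-dimensional examples are combs, that is, square lattices with a pendant edge at some of the sites. They are built for the purpose, and we make no claim about the jumps of the Penrose Laplacian itself.

For group rings, Atiyah's question was answered negatively by Austin \cite{Aus}, following the lamplighter computations of \cite{DS}; see also \cite{Gra14,PSZ}. The closest earlier work is that of Grabowski \cite{Gra14,Gra15}, and we use his idea of counting the accepting runs of a machine by the dimension of a kernel. His machines read their input from a Bernoulli shift, which contains arbitrarily long blocks of any kind. A minimal system has no such freedom, and in dimension one our first theorem shows that it cannot be imitated. In the plane we replace it by a hierarchy of computation zones, in the spirit of Robinson \cite{Rob71}. The resulting linear system is then turned into the Laplacian of a planar graph, with no weights and no potential. On the one-dimensional side, the case of odometers was treated algebraically in \cite{AC}, and our argument is related to the minimal-span generators of coding theory \cite{KsS}.

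\medskip

The next subsections give the definitions, and the results are stated in Subsection~\ref{subsec:main}. Section~\ref{sec:1D} proves the one-dimensional theorem. Section~\ref{sec:combs} shows how to encode a linear system in a comb. Section~\ref{sec:selfsimilar} constructs the self-similar examples, and Section~\ref{sec:allreals} realizes arbitrary real numbers. Appendix~\ref{app} proves the formula for the jumps which is used throughout.

\subsection{Dynamics}

Let $\mathcal A$ be a finite alphabet and let $\Z^d$ act on $\mathcal A^{\Z^d}$ by the shifts $T^x$. A \emph{subshift} $\Omega$ is a closed invariant subset. We assume that it is \emph{uniquely ergodic}, with invariant probability measure $\mu$. The support of $\mu$ is then minimal, because every nonempty closed invariant set carries an invariant measure. We call $\Omega$ \emph{strictly ergodic} if $\Omega=\supp\mu$, and \emph{aperiodic} if no element has a nonzero period. The \emph{frequency module} is
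\begin{equation}
\Fr_\Omega:=\Big\{\int_\Omega f\,d\mu\ :\ f\in C(\Omega,\Z)\Big\}.
\end{equation}
It is the group generated by the frequencies of finite patterns. For $d=1$ it is the Schwartzman group \cite{DF}.

We say that data attached to a site $x\in\Z^d$ is given by a \emph{local rule} if it is determined by the restriction of $T^x\omega$ to a fixed finite window.

\subsection{Tiling graphs and combs}

\begin{defn}
A family of \emph{tiling graphs} over $\Omega$ assigns to each $\omega\in\Omega$ a graph without isolated vertices, whose vertices and edges are partitioned into finite \emph{cells} indexed by $\Z^d$. Each edge joins vertices of equal or adjacent cells, and belongs to the cell of one of its ends. The cells and their connections are given by a local rule. In the \emph{metric} case the edges also have positive lengths, given by a local rule.
\end{defn}

We denote by $H_\omega$ the normalized Laplacian in the discrete case, and the Laplacian with Neumann--Kirchhoff vertex conditions in the metric case \cite{BK}. We write $\mb$ for the mean size of a cell, that is, its mean number of vertices in the discrete case and its mean total length in the metric case. For $d=1$ the definition includes the decorated $\Z$-graphs of \cite{BS}. It also allows tiles glued along several vertices, for which there is no $2\times2$ transfer matrix.

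\begin{example}[Combs]\label{ex:comb}
Let $\mathcal T\subset\Omega$ be clopen. Start from the lattice graph $\Z^d$ and attach one pendant edge, a \emph{tooth}, at each $x$ with $T^x\omega\in\mathcal T$. In the metric case we give all edges length $1$. Then $\mb=1+\mu(\mathcal T)$ for the discrete comb and $\mb=d+\mu(\mathcal T)$ for the metric comb. We set
\[
E_*:=1\quad\text{(discrete comb)},\qquad E_*:=\pi^2/4\quad\text{(metric comb)}.
\]
\end{example}

\subsection{The IDS, its labels and its jumps}

For $\Lambda\subset\Z^d$ let $\chi_\Lambda$ be the projection onto the functions supported in the cells of $\Lambda$. The IDS and its jump at $E$ are
\begin{equation}
N(E):=\frac1{\mb}\int_\Omega\tr\big[\chi_{\{0\}}\mathbf 1_{(-\infty,E]}(H_\omega)\big]\,d\mu(\omega),
\qquad \Delta N(E):=N(E)-N(E-).
\end{equation}
We call $\mb^{-1}\Fr_\Omega$ the \emph{label group}. It contains all gap labels for metric and discrete decorated $\Z$-graphs \cite{BS}. It also contains them for discrete combs over strictly ergodic aperiodic $\Z^2$-subshifts, because the trace maps $K_0(C(\Omega)\rtimes\Z^2)$ onto $\Fr_\Omega$ \cite{vE,BCL}.

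Let $k_\omega(\Lambda,E)$ be the dimension of the space of $E$-eigenfunctions of $H_\omega$ which are supported in the cells of $\Lambda$. The following formula is essentially known \cite{KLS,LV}, and a proof is given in Appendix~\ref{app}.

\begin{prop}\label{prop:jump}
For every $E\in\R$, uniformly in $\omega\in\Omega$ and in the position of the cube $\Lambda$,
\begin{equation}
\mb\,\Delta N(E)=\lim_{|\Lambda|\to\infty}\frac{k_\omega(\Lambda,E)}{|\Lambda|}.
\end{equation}
\end{prop}

\subsection{Main results}\label{subsec:main}

The first result is a jump labelling theorem in dimension one.

\begin{thm}\label{thm:1D}
Let $\Omega\subset\mathcal A^{\Z}$ be a uniquely ergodic subshift, with a family of metric or discrete tiling graphs.
\begin{enumerate}
\item For every $E\in\R$ we have $\Delta N(E)\in\mb^{-1}\Fr_\Omega$.
\item For every $E\in\R$ there is $R$ such that, for all $\omega\in\supp\mu$, each compactly supported $E$-eigenfunction of $H_\omega$ is a sum of eigenfunctions supported in at most $R$ consecutive cells.
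\item The IDS has finitely many jumps in each bounded interval.
\end{enumerate}
\end{thm}

Our main result is that no such theorem holds in the plane, even for self-similar graphs. We say that
\begin{equation}\label{eq:theta}
\theta=\sum_{n\ge1}a_n16^{-n},\qquad a_n\in\{0,\dots,15\},
\end{equation}
is \emph{computable in sublinear space} if some Turing machine, given $n$ in binary, computes $a_n$ using $o(n)$ tape cells.

\begin{thm}\label{thm:2D}
There is an aperiodic subshift $\Omega$ over $\Z^2$, generated by a primitive substitution on four letters and satisfying $\Fr_\Omega\subset\Q$, with the following property. For every $\theta$ which is computable in sublinear space there are a clopen set $\mathcal T\subset\Omega$ and $j\in\N$ such that the associated discrete and metric combs satisfy
\begin{equation}\label{eq:main}
\mb\,\Delta N(E_*)=\frac{3}{28\cdot16^{j}}\,\theta .
\end{equation}
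\end{thm}

The label group of these combs is contained in $\Q$. Hence the jump is not a label whenever $\theta$ is irrational, and no multiple of it by a nonzero integer is one.

\begin{cor}\label{cor}
For the subshift $\Omega$ of Theorem~\ref{thm:2D}, the following hold.
\begin{enumerate}
\item There are combs over $\Omega$ with a transcendental jump. One of them has a jump which is a nonzero rational multiple of $\pi$.
\item For these combs there is no $R$ such that the compactly supported $E_*$-eigenfunctions are spanned by those with support of diameter at most $R$.
\item No algorithm decides, given the local rule for the teeth, whether the discrete comb has a continuous IDS, or whether it has a compactly supported eigenfunction.
\end{enumerate}
\end{cor}

Parts (2) and (3) show that the obstacle noted in \cite{DEFM} cannot be removed for substitution graphs in general. There are only countably many combs over a given subshift, so some condition on $\theta$ is needed in Theorem~\ref{thm:2D}. If the subshift may vary, no condition is needed.

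\begin{thm}\label{thm:all}
For every real $\theta>0$ there is a comb over a strictly ergodic aperiodic $\Z^2$-subshift whose label group is contained in $\Q$, and for which $\Delta N(E_*)$ is a nonzero rational multiple of $\theta$. This holds for both the discrete and the metric comb.
\end{thm}

\section{Jump labelling in dimension one -- Proof of Theorem~\ref{thm:1D}}\label{sec:1D}

We first study first order linear systems over a minimal subshift, and then apply this to the eigenvalue equation.

\subsection{The rank of a word}

Let $\K$ be a field, and for each letter $c$ let $A(c),A'(c)$ be matrices over $\K$ of one common size, with $q$ columns. They need not be square. We consider the system
\begin{equation}\label{eq:system}
A(\omega(i))\,u_{i-1}+A'(\omega(i))\,u_i=0,\qquad u_i\in\K^q .
\end{equation}
For a word $w=w_1\cdots w_n$, let $S(w)$ be the space of all $(u_0,\dots,u_n)$ which solve the $n$ equations associated with $w$. Let $S^L(w)$ and $S^R(w)$ be the subspaces defined by $u_0=0$ and by $u_n=0$, respectively. The \emph{rank} of $w$ is
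\begin{equation}
r(w):=\dim S(w)\big/\big(S^L(w)+S^R(w)\big).
\end{equation}
It counts the independent solutions which really connect the two ends of the word.

\begin{lem}\label{lem:rank}
Let $v$ be a subword of $w$. Then $r(w)\le r(v)$. If $r(w)=r(v)$, then every $u\in S^L(w)$ is a sum $u'+u''$ of elements of $S(w)$, where $u'$ vanishes at the right end of $v$ and beyond it, and $u''$ vanishes at the left end of $v$ and before it.
\end{lem}

\begin{proof}
Let $Z$ be the kernel of the restriction map $S(w)\to S(v)/(S^L(v)+S^R(v))$. Take $u\in Z$ and write its restriction as $u^L+u^R$, with $u^L\in S^L(v)$ and $u^R\in S^R(v)$. The function $u^R$ equals $u$ at the left end of $v$ and vanishes at the right end. We may therefore extend it by $u$ to the left and by zero to the right, and we obtain $u'\in S(w)$. The pair $u'$, $u'':=u-u'$ has the stated vanishing properties. In particular $Z\subset S^L(w)+S^R(w)$, so that
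\[
r(w)\le\dim S(w)/Z\le r(v).
\]
If $r(w)=r(v)$, then $Z=S^L(w)+S^R(w)$, which contains $S^L(w)$.
\end{proof}

Assume now that $\Omega$ is minimal, and call a word \emph{admissible} if it occurs in $\Omega$. We say that $n\in\N$ is \emph{stable} if $r(cv)=r(v)$ for every admissible word $cv$, where $c$ is a letter and $v$ has length $n$.

\emph{A stable $n$ exists.} Indeed, choose an admissible word of least rank. By minimality it occurs in every sufficiently long admissible word, and by Lemma~\ref{lem:rank} all these words have the same rank.

Let $K_\omega[a,b]$ be the space of solutions of \eqref{eq:system} on $\Z$ which vanish outside $[a,b]$.

\begin{lem}\label{lem:stable}
Let $n$ be stable, and put $f(\omega):=\dim K_\omega[0,n-1]-\dim K_\omega[1,n-1]$. For all $\omega\in\Omega$ and $b\ge a+n-1$,
\begin{gather}
K_\omega[a,b]=K_\omega[a,a+n-1]+K_\omega[a+1,b],\label{eq:peel}\\
\dim K_\omega[a,b]-\dim K_\omega[a+1,b]=f(T^a\omega).\label{eq:increment}
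\end{gather}
\end{lem}

\begin{proof}
Let $u\in K_\omega[a,b]$. Take $w=\omega(a)\cdots\omega(a+n)$, whose sites are $a-1,\dots,a+n$, and let $v$ be $w$ without its first letter. The restriction of $u$ lies in $S^L(w)$, so Lemma~\ref{lem:rank} applies. It gives $u'\in S(w)$ with
\[
u'_{a-1}=u_{a-1}=0,\qquad u'_a=u_a,\qquad u'_{a+n}=0.
\]
Extended by zero, $u'$ belongs to $K_\omega[a,a+n-1]$, and $u-u'\in K_\omega[a+1,b]$. This proves \eqref{eq:peel}. It also shows that the map $u\mapsto u_a$ has the same image on $K_\omega[a,b]$ as on $K_\omega[a,a+n-1]$. The two sides of \eqref{eq:increment} are the dimensions of these two images.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1D}}

We replace $\Omega$ by the minimal subshift $\supp\mu$. This changes neither $N$ nor $\Fr_\Omega$.

\subsubsection*{\textbf{Step 1: The eigenvalue equation as a first order system}}
In the discrete case, let $y_i$ list the values of a function on the cell $i$. In the metric case, let $y_i$ list, for each edge of the cell, the coefficients of a solution in the basis $\cos(\sqrt E x)$, $\sin(\sqrt E x)/\sqrt E$. Pad these vectors with zeros so that all have the same length.

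The equations at the vertices of the cell $i$ involve only $y_{i-1},y_i,y_{i+1}$. Put $u_i=(y_i,y_{i+1})$. We add the equations which say that the two copies of $y_i$ agree and that its padding vanishes. After recoding $\Omega$ by blocks of a fixed length, we obtain a system of the form \eqref{eq:system} whose coefficients are entire functions of $E$. The space $K_\omega[a,b]$ is the space of eigenfunctions supported in the cells $a+1,\dots,b$.

\subsubsection*{\textbf{Step 2: Counting}}
Fix $E\in\R$, take $\K=\C$, and choose a stable $n$. Iterating \eqref{eq:peel} proves part (2). Summing \eqref{eq:increment} gives
\[
\dim K_\omega[1,b]=\sum_{a=1}^{b-n+1}f(T^a\omega)+O(1).
\]
By Proposition~\ref{prop:jump} and unique ergodicity,
\begin{equation}\label{eq:jumpf}
\mb\,\Delta N(E)=\int_\Omega f\,d\mu .
\end{equation}
The function $f$ is locally constant and integer valued, which proves part (1).

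\subsubsection*{\textbf{Step 3: The set of jumps}}
Now let $\K$ be the field of meromorphic functions of $E$, and choose $n$ stable over this field. Consider the dimensions of $S(w)$, $S^L(w)$, $S^R(w)$ and $S^L(w)\cap S^R(w)$ for the admissible words of length at most $n+1$. They are determined by the ranks of finitely many matrices with entire entries. Hence they take their values over $\K$ at every $E\in\C$ outside a set $\mathcal B$ with no finite accumulation point.

For $E\notin\mathcal B$ the number $n$ is therefore stable, and $\dim K_\omega[0,n-1]$ does not depend on $E$. This dimension is zero, since $H_\omega$ has no non-real eigenvalues. Thus $f=0$, and $\Delta N(E)=0$ by \eqref{eq:jumpf}. This proves part (3). \qed

\begin{rem*}
Ergodicity alone is not enough. Attach teeth to $\Z$ independently with probability $\frac12$. The maximal toothless intervals with $k$ sites have frequency $2^{-k-2}$. By the argument of Lemma~\ref{lem:comb} below, each of them carries one $E_*$-eigenfunction if $k$ is odd and none if $k$ is even. Hence $\mb\,\Delta N(E_*)=\frac16$, while the frequency module is $\Z[\frac12]$. This is the mechanism of \cite{DS}.
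\end{rem*}

\section{Encoding linear systems in combs}\label{sec:combs}

From now on $d=2$. For a finite graph $F$, let $\nul(F)$ be the dimension of the kernel of its adjacency matrix. Subsets of $\Z^2$ are regarded as induced subgraphs of the lattice.

\subsection{Eigenfunctions of a comb}

\begin{lem}\label{lem:comb}
Let $F\subset\Z^2$ be the set of sites without a tooth. For both the discrete and the metric comb, the compactly supported $E_*$-eigenfunctions correspond linearly and bijectively to the finitely supported functions in the kernel of the adjacency operator of $F$. The correspondence moves supports by at most one cell. The discrete comb has no compactly supported eigenfunctions at any other energy.
\end{lem}

\begin{proof}
In the discrete case put $\varphi=\psi/\sqrt{\deg}$. The equation $H_\omega\psi=E\psi$ becomes
\begin{equation}\label{eq:adj}
\sum_{u\sim v}\varphi(u)=(1-E)\deg(v)\,\varphi(v).
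\end{equation}
In the metric case, a continuous solution at $E_*$ with vertex values $\varphi$ equals $\varphi(v)\cos\frac{\pi x}2+\varphi(u)\sin\frac{\pi x}2$ on the edge from $v$ to $u$. The Kirchhoff condition is then \eqref{eq:adj} with $E=1$.

Let $E=1$ in \eqref{eq:adj}. The equation at the tip of a tooth says that $\varphi$ vanishes at its base. The equation at the base only determines the value at the tip. The remaining equations say that $\varphi|_F$ is in the kernel of the adjacency operator of $F$.

If $E\ne1$, the value at the tip of a tooth is a multiple of the value at its base. So a nonzero finitely supported solution is nonzero at some lattice site. Choose such a site $x$ as far to the right as possible. The equation at $x+(1,0)$ then reads $\varphi(x)=0$, a contradiction.
\end{proof}

\subsection{From networks to induced subgraphs}

Suppose that one letter of the alphabet is called \emph{blank}. A \emph{component} of $\omega$ is a connected component of the set of non-blank sites, for nearest neighbour adjacency.

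A \emph{network} consists of finitely many nodes at each non-blank site, and finitely many directed arcs between nodes at equal or adjacent sites, all given by a local rule. Loops and parallel arcs are allowed. A \emph{solution} is a real function $\psi$ on the nodes such that
\begin{equation}\label{eq:network}
\psi(v)=\sum_{u\to v}\psi(u)\qquad\text{for every node }v,
\end{equation}
where the sum runs over the arcs ending at $v$. For a finite component $C$, let $s(C)$ be the dimension of the space of solutions on $C$.

\begin{prop}\label{prop:realize}
Given a network, one can construct $j\in\N$ and a local rule which assigns to each non-blank site $x$ a subset of the block $4^jx+[0,4^j)^2$, with the following properties. Let $F_C$ be the union of these subsets over a component $C$. Then $F_C$ and $F_{C'}$ are not adjacent for $C\ne C'$, and
\begin{equation}
\nul(F_C)=2\,s(C)\qquad\text{for every finite component }C .
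\end{equation}
Moreover, the kernel of $F_C$ projects onto the space of solutions on $C$, by evaluation at one site of the block of each node.
\end{prop}

\begin{proof}
We modify the network in several steps, allowing arcs to carry weights $\pm1$ in \eqref{eq:network}. In each of the first three steps the values at the new nodes are determined by the values at the old ones, so the space of solutions does not change.

\emph{Bounded degree.} Replace each node by a chain of nodes, which first adds the incoming values one at a time and then hands out copies of the sum one at a time. Insert nodes into arcs to remove loops and parallel arcs. Now each node has at most two incoming arcs, at most two outgoing arcs, and at most three arcs in total.

\emph{Planarity.} Draw the nodes of the site $x$ inside the unit square $x+[0,1]^2$. Lead each arc between adjacent sites once through their common side, perpendicularly, at a point with dyadic coordinates chosen by a local rule. Elsewhere the drawing avoids the sides of the squares. Only finitely many pictures are needed, and we may assume that arcs meet only in transversal double crossings.

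We remove a crossing by the linear version of the crossover gadget \cite{McC}. Suppose that the values $p$ and $q$ enter a small disc at the upper left and the lower left. They must leave it at the lower right and the upper right, respectively. Place nodes $p',q'$ at the entrances, nodes $m,m'$ on the horizontal diameter, and nodes $p'',q''$ at the exits, and join them according to
\[
p'=p,\quad q'=q,\quad m=p'+q',\quad m'=m,\quad q''=m'-p',\quad p''=m'-q'.
\]
The new arcs do not cross, the degree bounds are kept, and $p''=p$, $q''=q$.

\emph{Signs.} Replace each arc of weight $+1$ by two consecutive arcs of weight $-1$. The equations now read $M\psi=0$, where $(M\psi)(v)=\psi(v)+\sum_{u\to v}\psi(u)$.

\emph{A bipartite graph.} Replace each node $v$ by two adjacent vertices $v^-,v^+$, and each arc $u\to v$ by an edge $u^+v^-$. A node has at most three arcs, so its incoming arcs are consecutive in the cyclic order. We therefore obtain a plane graph, and its degrees are at most three. Over a finite component $C$ its adjacency matrix is
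\[
\begin{pmatrix}0&M\\ M^{\mathrm T}&0\end{pmatrix}.
\]
Since $M$ is square, the kernel has dimension $2s(C)$. Its restriction to the vertices $v^+$ is the space of solutions.

\emph{Embedding in the lattice.} Replacing an edge $uv$ by a path $u,z_1,z_2,z_3,z_4,v$ does not change the kernel. Indeed, the four new equations give
\[
\varphi(z_4)=-\varphi(z_2)=\varphi(u),\qquad \varphi(z_1)=-\varphi(z_3)=\varphi(v),
\]
and the equations at $u$ and $v$ stay as they were. It is thus enough to draw the graph as an induced subgraph of $\Z^2$ in which every edge has become a path of length $1$ modulo $4$.

Since the degrees are at most three, each of the finitely many pictures can be redrawn with horizontal and vertical segments and dyadic corners, keeping the points on the sides fixed. Scale by $4^j$ with $j$ large. Then all vertices and corners are lattice sites of even coordinate sum, all segments are long, and segments which do not meet are far apart.

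Move every vertex $v^-$ to a neighbouring site. If its degree is at most two, take the next site on one of its edges, discarding the old site if the degree is one. If its degree is three, slide it by one step along its two collinear edges, and shift the first few sites of the third edge with it. Every edge now joins sites of opposite parity, so its length is odd. If the length is $3$ modulo $4$, add $2$ to it by replacing a straight piece $(0,0),\dots,(4,0)$ by
\[
(0,0),\ (1,0),\ (1,1),\ (2,1),\ (3,1),\ (3,0),\ (4,0),
\]
suitably translated and rotated. These changes create no unwanted adjacencies. Each edge lies in at most two adjacent squares, so the changes can be made by a local rule.
\end{proof}

\section{Self-similar combs -- Proof of Theorem~\ref{thm:2D}}\label{sec:selfsimilar}

The substitution below creates grids of every size $2^n\times2^n$, with geometrically decreasing densities. A finite automaton which walks on the grid of size $2^n$ can compute the digit $a_n$. We turn its runs into solutions of a network, and the network into a comb.

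\subsection{The substitution}

Let $\mathcal A=\{\sX,\sH,\sV,\sB\}$, where $\sB$ is blank. Define $\sigma$ by
\[
\sX\mapsto\begin{smallmatrix}\sX&\sH&\sH&\sX\\ \sV&\sB&\sB&\sV\\ \sV&\sB&\sB&\sV\\ \sX&\sH&\sH&\sX\end{smallmatrix}\qquad\
\sH\mapsto\begin{smallmatrix}\sH&\sH&\sH&\sH\\ \sB&\sB&\sB&\sB\\ \sB&\sB&\sB&\sB\\ \sH&\sH&\sH&\sH\end{smallmatrix}\qquad\
\sV\mapsto\begin{smallmatrix}\sV&\sB&\sB&\sV\\ \sV&\sB&\sB&\sV\\ \sV&\sB&\sB&\sV\\ \sV&\sB&\sB&\sV\end{smallmatrix}\qquad\
\sB\mapsto\begin{smallmatrix}\sB&\sB&\sB&\sB\\ \sB&\sB&\sB&\sB\\ \sB&\sX&\sB&\sB\\ \sB&\sB&\sB&\sB\end{smallmatrix}
\]
The squares $\sigma^n(c)$, $c\in\mathcal A$, are the \emph{supertiles} of level $n$. Let $\Omega$ consist of the configurations all of whose finite patterns occur in supertiles. Each $\sigma^3(c)$ contains all four letters, so $\sigma$ is primitive. Hence $\Omega$ is strictly ergodic, and each of its elements is a translate of $\sigma(\omega')$ for some $\omega'\in\Omega$ \cite{Rob04}. The letter frequencies are
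\begin{equation}
\nu_{\sB}=\tfrac67,\qquad \nu_{\sX}=\tfrac1{14},\qquad \nu_{\sH}=\nu_{\sV}=\tfrac1{28}.
\end{equation}

Let $D_n$ be the set of the $2^n$ integers in $[0,4^n)$ whose digits in base $4$ are $0$ or $3$. An \emph{arena} of level $n$ is a translate of the union of those rows and columns of $[0,4^n)^2$ whose index is in $D_n$. It carries $\sX$ on $D_n\times D_n$, $\sH$ on the rest of the rows, and $\sV$ on the rest of the columns. An arena of level $0$ is a single $\sX$.

\begin{lem}\label{lem:subst}
\begin{enumerate}
\item For $n_0\ge1$, the border of $\sigma^{n_0}(\sB)$ is blank and its components are arenas. The number of arenas of level $n<n_0$ equals the number of letters $\sB$ in $\sigma^{n_0-n-1}(\sB)$.
\item For each $n$, the partition of $\omega\in\Omega$ into supertiles of level $n$, and the types of these supertiles, are given by a local rule.
\item The subshift $\Omega$ is aperiodic, and $\Fr_\Omega\subset\Q$.
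\end{enumerate}
\end{lem}

\begin{proof}
(1) The non-blank sites in the image of an arena of level $n$ form an arena of level $n+1$. The image of a blank site has a blank border and contains one new arena of level $0$. The claim follows by induction.

(2) An $\sX$ with four blank neighbours occurs only inside a block $\sigma(\sB)$, and at a fixed position there. Such letters occur with bounded gaps, so they locate the blocks of level $1$. The four blocks are distinct, so their types are determined too. Now iterate.

(3) If one element of $\Omega$ has a period $p\ne0$, then by minimality all do. The outer frame of a large arena meets its own translate by $p$. The arena and its translate are both components, so they coincide. This is impossible for a finite set.

The frequencies of the $2\times2$ patterns form the normalized Perron--Frobenius eigenvector of a primitive integer matrix with leading eigenvalue $16$. They are therefore rational. Any given pattern fits into a $2\times2$ block of supertiles of some level $n$. Its frequency is then $16^{-n}$ times an integer combination of these numbers.
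\end{proof}

\subsection{Walkers}

A \emph{walker} is a deterministic finite automaton which moves on the non-blank sites, as in \cite{BH}. In one step it reads the letters at its site and at the four neighbours. Then it either halts, or changes its state and stays put or moves to a non-blank neighbour.

We consider walkers with initial states $s_1,\dots,s_I$, which no step enters, and halting states $r_1,\dots,r_I$. We require that the run started in the state $s_i$ at the lower left corner of an arena always halts, in one of two ways. Either it halts at that corner in the state $r_i$, and then it \emph{rejects}. Or it halts in a state different from $r_1,\dots,r_I$, and then it \emph{accepts}. Nothing is required of runs started in any other way.

\begin{lem}\label{lem:kernel}
For every such walker there is a network such that, for each arena $C$, the number $s(C)$ is the number of accepting runs in $C$.
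\end{lem}

\begin{proof}
The nodes are the pairs $(x,q)$ of a non-blank site and a state. For each step of the walker from $(x,q)$ to $(x',q')$, put two parallel arcs from $(x,q)$ to $(x',q')$. The lower left corner $o$ of an arena is its only $\sX$ whose left and lower neighbours are blank, so it is recognized locally. There we add, for each $i$, a loop at $(o,s_i)$ and an arc from $(o,r_i)$ to $(o,s_i)$.

Fix an arena. Let $\Pi$ be the linear map which sends the indicator $\delta_v$ of a node to the indicator of its successor, and to zero if the walker halts at $v$. The equations \eqref{eq:network} say that
\begin{equation}\label{eq:two}
(1-2\Pi)\psi\ \text{ is supported on the nodes }(o,s_i),\qquad \psi(o,r_i)=0\ \text{ for all }i.
\end{equation}
The eigenvalues of $\Pi$ are zero or roots of unity, because its powers take only finitely many values. Hence $1-2\Pi$ is invertible. The first condition in \eqref{eq:two} therefore means that $\psi=\sum_ic_i\psi_i$, where
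\begin{equation}\label{eq:runs}
\psi_i=(1-2\Pi)^{-1}\delta_{(o,s_i)}=\sum_{t=0}^{t_i}2^t\,\Pi^t\delta_{(o,s_i)}
\end{equation}
and $t_i$ is the duration of the $i$-th run. The functions $\psi_i$ are linearly independent. The value $\psi(o,r_i)$ is $2^{t_i}c_i$ if the $i$-th run rejects, and $0$ if it accepts. So the solutions are exactly the combinations of the $\psi_i$ which belong to accepting runs.
\end{proof}

The factor $2$ ensures that the cycles which the walker may enter from meaningless configurations contribute no solutions.

\begin{lem}\label{lem:walker}
Let $\theta$ as in \eqref{eq:theta} be computable in sublinear space, and set $a_0=0$. There is a walker with $I=15$ whose $i$-th run in an arena of level $n$ accepts if and only if $i\le a_n$.
\end{lem}

\begin{proof}
The letters $\sX$ of the arena form a grid, which we identify with $\{0,\dots,L-1\}^2$, where $L=2^n$. Standing on an $\sX$, the walker sees in which directions the arena continues, and it can follow a row or a column to the next $\sX$. So it can take unit steps on the grid and detect its four walls. It stores $i$ and the parities of its two grid coordinates in its state. It can pass between $(x,0)$ and $(0,x)$ along an antidiagonal.

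We regard the position $(x,0)$ as a circular tape of $n$ cells which holds the binary digits of $x$, with the head on the lowest digit. The walker knows this digit, and changes it by one unit step. Moving the head means applying the cyclic rotation
\[
x\mapsto x'=\lfloor x/2\rfloor+(x\bmod2)\,L/2
\]
or its inverse.

If $x$ is even, the walker repeats the move ``two left, one up'' until it reaches the left wall, at $(0,x')$. If $x$ is odd, it goes to $(x,L-1)$ and repeats ``two right, one down'' until it reaches the right wall, at $(L-1,x')$. In both cases it can then go to $(x',0)$.

For the inverse, it goes to $(0,x')$ and repeats ``two right, one down''. If $x'<L/2$, it reaches the bottom wall at $(x,0)$. Otherwise the right wall blocks it first. It then retraces its path to $(0,x')$, goes to $(L-1,x')$, and repeats ``two left, one up'' until it reaches the top wall, at $(x,L-1)$.

The walker thus simulates a Turing machine on a circular binary tape of length $n$, initially filled with zeros. Such a machine can cut its tape into blocks of a fixed length $\ell$. It writes a $1$ at the start of each block, and stops when it meets the first $1$ again. This yields a tape of $\lfloor n/\ell\rfloor$ cells over a larger alphabet, with marked ends, and the value of $n$ modulo $\ell$. The machine counts the cells, writes $n$ in binary, and runs the computation of $a_n$.

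There is enough room for this when $n$ is large. The finitely many small levels are recognized beforehand, by counting the letters $\sX$ in the bottom row, and their digits are stored in the automaton. Finally the walker returns to the corner and compares $i$ with $a_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2D}}

The properties of $\Omega$ are in Lemma~\ref{lem:subst}. Lemmas~\ref{lem:kernel} and~\ref{lem:walker} give a network with $s(C)=a_n$ for every arena $C$ of level $n$. Let $j$ be given by Proposition~\ref{prop:realize}.

Write $\omega\in\Omega$ as a translate of $\sigma^j(\omega')$. Apply Proposition~\ref{prop:realize} to $\omega'$, identifying its blocks with the supertiles of level $j$ in $\omega$, and let $F$ be the union of the sets $F_C$. Attach a tooth at every site outside $F$. By Lemma~\ref{lem:subst}(2) this is a local rule for $\omega$, so it defines a clopen set $\mathcal T\subset\Omega$.

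Let $\Lambda$ be the square occupied by a supertile $\sigma^{n_0+j}(\sB)$ of $\omega$. It corresponds to a supertile $\sigma^{n_0}(\sB)$ of $\omega'$, whose border is blank. Let $b_k$ be the number of letters $\sB$ in $\sigma^k(\sB)$. By Lemma~\ref{lem:comb}, Proposition~\ref{prop:realize} and Lemma~\ref{lem:subst}(1),
\begin{equation}
\frac{k_\omega(\Lambda,E_*)}{|\Lambda|}=\frac{2}{16^{n_0+j}}\sum_{n=0}^{n_0-1}a_n\,b_{n_0-n-1}.
\end{equation}
We have $b_k\le16^k$ and $b_k16^{-k}\to\nu_{\sB}=\frac67$. Letting $n_0\to\infty$ and using Proposition~\ref{prop:jump}, we get
\[
\mb\,\Delta N(E_*)=\frac2{16^j}\cdot\frac67\sum_{n\ge1}\frac{a_n}{16^{n+1}}=\frac3{28\cdot16^j}\,\theta .
\]
This is \eqref{eq:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) The number $\mb$ is rational, so the jump is a nonzero rational multiple of $\theta$. The Liouville number $\sum_k16^{-k!}$ is computable in sublinear space. So is $\pi/16$, since the $n$-th binary digit of $\pi$ can be computed in space $O(\log n)$ \cite{Yap}.

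(2) We may let each run begin by walking to the lower right corner and back. The states remember $i$, so the functions \eqref{eq:runs} have disjoint supports. Hence every nonzero solution in an arena of level $n$ has support of diameter at least $4^n-1$. For large $n$, an eigenfunction whose support has diameter at most $R$ therefore projects to the zero solution on each arena of level $n$. Since $a_n\neq0$ for infinitely many $n$, such eigenfunctions do not span.

(3) Given a Turing machine, let $a_n=1$ if it halts on the empty input within $\log_2n$ steps, and $a_n=0$ otherwise. These digits are computable in space $O(\log n)$, with an explicit constant. So the walker, the network and the rule for the teeth can all be constructed effectively from the machine. We have $\theta>0$ if and only if the machine halts.

By Lemma~\ref{lem:comb} and Proposition~\ref{prop:jump}, the only possible jump of the discrete IDS is at $E_*$. Thus the IDS is continuous if and only if the machine does not halt. The same proposition and minimality show that the IDS jumps if and only if a compactly supported eigenfunction exists.
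\end{proof}

\section{Arbitrary jumps -- Proof of Theorem~\ref{thm:all}}\label{sec:allreals}

We now write the digits of $\theta$ into the configuration instead of computing them. This has to be done without changing the rationality of the frequencies. We therefore store each bit as the sum of two marks at distant corners of an arena. A bounded window sees at most one of the two marks, while the walker can read both.

After dividing by an integer we may assume that $\theta<1$. Write $\theta$ as in \eqref{eq:theta}, and let $a_n=\sum_{k=0}^3a_{n,k}2^k$ with $a_{n,k}\in\{0,1\}$. We keep the substitution $\sigma$ and its subshift $\Omega$.

\subsubsection*{\textbf{Step 1: The marked subshift}}
Index the eight letters $\sB$ of $\sigma(\sH)$ by the pairs $(k,\alpha)\in\{0,1,2,3\}\times\{0,1\}$. Each arena of level $n$ is the largest arena of a supertile $\sigma^{n+1}(\sB)$. Suppose that $n\ge1$ and that this supertile has the position $(k,\alpha)$ in a supertile $\sigma^{n+2}(\sH)$. We then mark
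\begin{center}
the lower left corner by $(k,\alpha)$, \quad the lower right corner by $\alpha+a_{n,k}\bmod2$.
\end{center}
Other arenas get no marks. Let $\Phi(\omega)$ be the marked configuration, and let $\Phi_l(\omega)$ be the one in which only the arenas of level at most $l$ are marked. By Lemma~\ref{lem:subst}(2), each $\Phi_l$ is given by a local rule.

The configurations $\Phi(\omega)$ and $\Phi_l(\omega)$ differ only at corners of supertiles of level $l$, and these have density at most $4\cdot16^{-l}$. Hence every pattern $P$ has a frequency in $\Phi(\omega)$, uniformly in $\omega$ and in the position of the averaging square. It equals $\lim_l\mu_l(P)$, where $\mu_l(P)$ is the frequency of $P$ in $\Phi_l(\omega)$. The closure of $\Phi(\Omega)$ is therefore uniquely ergodic. Let $\Omega_\theta$ be the support of its invariant measure. It is strictly ergodic, and it is aperiodic because erasing the marks maps it to $\Omega$.

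\subsubsection*{\textbf{Step 2: The frequencies are rational}}
Fix a pattern $P$ of diameter $R$. Each $\mu_l(P)$ belongs to $\Fr_\Omega\subset\Q$. The difference $\mu_l(P)-\mu_{l-1}(P)$ comes from the windows which contain a marked corner of an arena of level $l$.

An arena of level $n$ has distance at least $4^n$ from the outside of its supertile $\sigma^{n+1}(\sB)$, and this supertile contains no other arena of level $n$ or more. So for large $l$, the other marks within distance $R$ of a corner of level $l$ belong to arenas with $4^n\le R$. These marks are determined by the supertiles of level $h$ which contain them, where $h$ is any fixed integer with $4^{h-2}\ge R$.

For all $l>h$, the supertiles of level $h$ around the lower left corner of an arena of level $l$ are the same. The corner lies in one of type $\sX$, with type $\sH$ to its right, type $\sV$ above it, and type $\sB$ in the other six neighbouring positions. The same holds, reflected, at the lower right corner. Consequently, for large $l$, marking one corner changes the number of occurrences of $P$ by an integer which depends only on $P$ and on the mark.

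Among the arenas of level $l$, each mark $(k,\alpha)$ has density $\nu_{\sH}16^{-l-2}$. Each of the marks $0,1$ on the right has density $4\nu_{\sH}16^{-l-2}$, \emph{whatever the digit $a_l$ is}. Thus, for large $l$,
\begin{equation}
\mu_l(P)-\mu_{l-1}(P)=c_P\,16^{-l},
\end{equation}
with $c_P\in\Q$ independent of $l$. Summing the geometric series shows that $\Fr_{\Omega_\theta}\subset\Q$.

\subsubsection*{\textbf{Step 3: The jump}}
Take a walker with $I=8$ which also reads marks. In its $i$-th run it rejects at once if the lower left corner is unmarked. If the mark is $(k,\alpha)$, it walks to the lower right corner, reads the mark $\beta$, and returns. It accepts if and only if $\beta\ne\alpha$ and $i\le2^k$. A marked arena of level $n$ then has $2^ka_{n,k}$ accepting runs. The eight marked arenas of level $n$ in a supertile $\sigma^{n+2}(\sH)$ have $2a_n$ accepting runs in total.

Apply Lemma~\ref{lem:kernel} and Proposition~\ref{prop:realize}. Let $\Omega'$ be obtained from $\Omega_\theta$ by replacing each site by a $4^j\times4^j$ block, whose sites record the old letter and their position in the block, and by taking all translates. This subshift is strictly ergodic and aperiodic, and $\Fr_{\Omega'}=16^{-j}\Fr_{\Omega_\theta}\subset\Q$. Attaching teeth outside the sets $F_C$ defines a comb over $\Omega'$, with $\mb\in\Q$. Counting in large supertiles of type $\sB$, as in the proof of Theorem~\ref{thm:2D}, we obtain
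\begin{equation}
\mb\,\Delta N(E_*)=\frac2{16^j}\sum_{n\ge1}\frac{2a_n\,\nu_{\sH}}{16^{n+2}}=\frac{\theta}{1792\cdot16^j}.
\end{equation}
This completes the proof. \qed

\appendix

\section{Proof of Proposition~\ref{prop:jump}}\label{app}

Fix $E$. Let $P_\omega$ be the projection onto $\ker(H_\omega-E)$, and put $t_\omega(\Lambda):=\tr[\chi_\Lambda P_\omega]$. For a cube $\Lambda$, let $\partial\Lambda$ be the set of its sites within distance $2$ of the complement. We claim that for every $\omega$,
\begin{equation}\label{eq:sandwich}
k_\omega(\Lambda,E)\le t_\omega(\Lambda)\le k_\omega(\Lambda,E)+C|\partial\Lambda| .
\end{equation}

The first inequality holds because the eigenfunctions supported in $\Lambda$ lie in the ranges of both projections. For the second, note that $t_\omega(\Lambda)$ is at most the dimension of $\chi_\Lambda\ker(H_\omega-E)$. The restrictions of eigenfunctions to a single cell form a space of dimension at most $C$, since there is one parameter per vertex in the discrete case and there are two per edge in the metric case. So the elements of $\chi_\Lambda\ker(H_\omega-E)$ which vanish on the cells of $\partial\Lambda$ form a subspace of codimension at most $C|\partial\Lambda|$. Each of them satisfies all the vertex equations, and hence is an eigenfunction supported in $\Lambda$. This proves \eqref{eq:sandwich}.

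Let $Q=[0,\ell)^d$ and $g_\ell(\omega):=k_\omega(Q,E)/|Q|$. The function $g_\ell$ is locally constant. The function $t_\omega$ is additive in $\Lambda$ and covariant, so its mean is $|\Lambda|\,\mb\,\Delta N(E)$. By \eqref{eq:sandwich},
\[
\int_\Omega g_\ell\,d\mu=\mb\,\Delta N(E)+O(1/\ell).
\]
For a cube $\Lambda$ of side $L>\ell$, additivity and the bound $t_\omega(\{x\})\le C$ give
\[
\frac{t_\omega(\Lambda)}{|\Lambda|}=\frac1{|\Lambda|}\sum_{x\in\Lambda}\frac{t_\omega(x+Q)}{|Q|}+O(\ell/L).
\]
Applying \eqref{eq:sandwich} on both sides, we find
\[
\frac{k_\omega(\Lambda,E)}{|\Lambda|}=\frac1{|\Lambda|}\sum_{x\in\Lambda}g_\ell(T^x\omega)+O(1/\ell)+O(\ell/L).
\]
By unique ergodicity the average converges uniformly to $\int g_\ell\,d\mu$ as $L\to\infty$. Letting $\ell\to\infty$ afterwards proves the proposition. \qed

\end{document}
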